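\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\ph}[1]{\lVert #1\rVert_{\mathrm{ph}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\title{A commutator proof of the central limit theorem\\ for one-dimensional free fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

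\begin{document}
\maketitle

\begin{abstract}
Deleporte and Lambert proved that smooth linear statistics of free fermions in a one-dimensional potential well are Gaussian in the semiclassical limit, with an $H^{1/2}$ variance computed along the classical orbit at the Fermi energy. We give a short proof which uses no microlocal analysis, no asymptotic formula for eigenfunctions and no Szeg\H{o} theorem. A double commutator identity shows that, across the Fermi level, the test function is close to a commutator with the Hamiltonian. One integration by parts then gives the logarithmic derivative of the Laplace transform. The only spectral asymptotics required is the leading term of Weyl's law. The same argument proves their theorem for generic multi-cut potentials.
\end{abstract}

\section{Introduction}

\paragraph{Free fermions.}
Fix $\mu\in\R$ and a potential $V\in C^\infty(\R,\R)$ which tends to $+\infty$ at $\pm\infty$. For $\hbar\in(0,1]$, the operator $H=-\hbar^2\Delta+V$ on $L^2(\R)$ has discrete spectrum. Let
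\[
\Pi=\Pi_\hbar=\mathbf 1_{(-\infty,\mu]}(H),\qquad N=\operatorname{rank}\Pi .
\]
The positions of $N$ non-interacting fermions which fill these levels form the determinantal point process $\X$ with kernel $\Pi$. For a bounded function $f$, the linear statistic $\X(f)=\sum_{j\le N}f(x_j)$ satisfies
\begin{equation}\label{Laplace}
\E\,\X(f)=\tr(f\Pi),\qquad \E\,e^{\eta \X(f)}=\det\big(\mathrm I+(e^{\eta f}-1)\Pi\big),\qquad \eta\in\C .
\end{equation}
As $\hbar\to0$, the particles fill the \emph{droplet} $\{V\le\mu\}$; see \cite{DL1} for the law of large numbers and the local limits. The global fluctuations were found by Deleporte and Lambert \cite{DL2}. The purpose of this article is to give an elementary proof of their results.

\paragraph{Main results.}
A \emph{regular well} is a component $J=[x^-,x^+]$ of the droplet, with $x^-<x^+$, such that $V<\mu$ in its interior and $V'(x^\pm)\ne0$. In such a well, the solution of
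\begin{equation}\label{flow}
\dot x_t=2\xi_t,\qquad \dot\xi_t=-V'(x_t),\qquad (x_0,\xi_0)=(x^+,0)
\end{equation}
is periodic. We write $2\pi/\omega$ for its least period, and we set
\begin{equation}\label{Sigma}
\psi(\theta)=x_{\theta/\omega},\qquad
\Sigma_J^2(f)=\sum_{n\ge1}n\,\bigg|\int_0^{2\pi}e^{in\theta}f(\psi(\theta))\,\frac{\dd\theta}{2\pi}\bigg|^2 .
\end{equation}
We also let $S_f=\{\eta\in\C:|\operatorname{Im}\eta|\,\|f\|_\infty<\pi/2\}$. The determinant \eqref{Laplace} does not vanish in this strip (see Section~\ref{sec:loop}), and $\log\det$ denotes the branch which is zero at $\eta=0$.

\begin{theorem}[One-cut case, {\cite[Theorem 1]{DL2}}]\label{thm:one}
Suppose that $\{V=\mu\}$ consists of two points $x^-<x^+$ at which $V'\neq0$, and let $J=[x^-,x^+]$. For every $f\in C_c^\infty(\R,\R)$, as $\hbar\to0$,
\begin{equation}\label{main}
\log\det\big(\mathrm I+(e^{\eta f}-1)\Pi_\hbar\big)=\eta\tr(f\Pi_\hbar)+\frac{\eta^2}{2}\Sigma_J^2(f)+o(1),
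\end{equation}
uniformly for $\eta$ in compact subsets of $S_f$. Consequently, $\X(f)-\E\,\X(f)$ converges in distribution, together with all its moments, to a centred Gaussian variable of variance $\Sigma_J^2(f)$.
\end{theorem}

In \cite{DL2}, the expansion \eqref{main} is stated for small $\eta$; the strip comes here at no extra cost. The proof also shows that the error is $\O(\hbar^{1/2})$ if $\Sigma_J^2(f)$ is replaced by $\var\X(f)$.

\begin{example}
For $V(x)=x^2$ and $\mu=1$, the process $\X$ is the Gaussian Unitary Ensemble, $\omega=2$ and $\psi=\cos$. In this case the Gaussian limit is a result of Johansson \cite{Joh}, and the functions $e_n$ used below coincide on $[-1,1]$ with the Chebyshev polynomials.
\end{example}

With several wells, particles may tunnel from one to another. A generic shift of the depths of the wells rules this out.

\begin{theorem}[Multi-cut case, {\cite[Theorem 2]{DL2}}]\label{thm:multi}
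Suppose that $\{V\le\mu\}$ is the union of disjoint non-empty intervals $I_1,\dots,I_\ell$. Let $\chi_1,\dots,\chi_\ell\in C_c^\infty(\R,\R_+)$ have disjoint supports, with $\chi_j=1$ on $I_j$. Let $\epsilon>0$ be small, let $\alpha>0$, and let $0<\hbar_m\le m^{-\alpha}$ for all large $m$. For $w\in[-\epsilon,\epsilon]^\ell$, set
\[
W=V+\sum_{j=1}^\ell w_j\chi_j,\qquad \Pi_m=\mathbf 1_{(-\infty,\mu]}(-\hbar_m^2\Delta+W).
\]
For almost every $w$, the set $\{W\le\mu\}$ is a finite union of regular wells $J$ of $W$, and for every $f\in C_c^\infty(\R,\R)$, as $m\to\infty$,
\[
\log\det\big(\mathrm I+(e^{\eta f}-1)\Pi_m\big)=\eta\tr(f\Pi_m)+\frac{\eta^2}{2}\sum_J\Sigma_J^2(f)+o(1),
\]
uniformly for $\eta$ in compact subsets of $S_f$. Here $\Sigma_J^2$ is defined with the potential $W$.
\end{theorem}

If each $I_j$ is a regular well and $\chi_j=1$ near $I_j$, then the sum has $\ell$ terms, the $j$-th being computed with the potential $V+w_j$. This is the form given in \cite{DL2}.

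\paragraph{Proof strategy and additional comments.}
The proof in \cite{DL2} conjugates $H$ to a function of the harmonic oscillator by the quantum action-angle theorem. It then shows, through the Bargmann transform, that the matrix of $f$ in the eigenbasis is nearly Toeplitz, and it sums the cumulants by the Dyson--Hunt--Kac formula. There are other ways to pass from a Toeplitz structure to a Gaussian limit, such as that of Breuer and Duits \cite{BD}; see also \cite{KR} for a recent elementary treatment of Toeplitz determinants. To apply them here, one would still need the asymptotics of the matrix elements. We do not compute any such asymptotics, and argue instead in two steps.
\begin{enumerate}
\item We find a function $g$, independent of $\hbar$, such that
\[
(\mathrm I-\Pi)\big(f-\hbar^{-1}[H,g]\big)\Pi=\O(\hbar^{1/2})\qquad\text{in Hilbert--Schmidt norm.}
\]
The reason is that, on this block, commuting twice with $H/\hbar$ is the same, to leading order, as applying $-\partial_t^2$ along the orbit \eqref{flow}. On the same block, commuting once is a \emph{positive} operation, so we may take square roots.
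\item The commutator $[H,g]$ is an antisymmetric operator of first order. An integration by parts therefore shows that the $\eta$-derivative of $\log\det$ is $\tr(f\Pi)+\eta\hbar\tr(f'g'\Pi)+\O(\hbar^{1/2})$. Weyl's law gives the limit of the second term.
\end{enumerate}

The second step is a version of the loop equation method of Johansson \cite{Joh}. The use of approximate eigenfunctions, and the expansion of $f$ in them, follow the approach of Lambert, Ledoux and Webb \cite{LLW} to $\beta$-ensembles. These two works rely on the explicit logarithmic interaction between the particles, which is not available for a general Schr\"odinger operator; the first step replaces it. That step is inspired by two ideas from physics: Tomonaga's description of density waves as approximate bosonic modes \cite{Tom}, and the use of iterated commutators in sum rules \cite{BLM}. For physical derivations of the Gaussian field in a trap, see \cite{BrD,SLMS}. The Borel--Cantelli argument in the multi-cut case is adapted from \cite{DL2}. That paper also extends Theorem~\ref{thm:one} to pseudo-differential observables and to unbounded test functions, which we do not discuss.

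\paragraph{Organisation of the paper.}
Theorem~\ref{thm:one} is proved in Section~\ref{sec:one}. Sections~\ref{sec:classical} and~\ref{sec:tools} contain preliminaries, and the two steps above are carried out in Sections~\ref{sec:comm} and~\ref{sec:loop}. Theorem~\ref{thm:multi} is proved in Section~\ref{sec:multi}.

\section{One-cut case -- Proof of Theorem~\ref{thm:one}}\label{sec:one}

Under the hypotheses of Theorem~\ref{thm:one}, the droplet is a single regular well $J$. Functions are identified with multiplication operators. We write $\|\cdot\|$ for the $L^2$ norm and $\|h\|_{C^k}=\max_{i\le k}\|h^{(i)}\|_\infty$. The constants $C,c>0$ never depend on $\hbar$ or on the indices $j,k,n$.

\subsection{Classical modes}\label{sec:classical}

The function $\psi$ is smooth, even and $2\pi$-periodic, and it decreases from $x^+$ to $x^-$ on $[0,\pi]$. By \eqref{flow} and conservation of energy,
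\begin{equation}\label{psi}
\omega^2\psi'^2=4(\mu-V(\psi)),\qquad \omega^2\psi''=-2V'(\psi).
\end{equation}
So $\psi'$ vanishes exactly on $\pi\Z$, and these zeros are simple. It also follows from \eqref{psi} that the operator
\begin{equation}\label{L}
\L h=4(V-\mu)h''+2V'h'\qquad\text{satisfies}\qquad (\L h)\circ\psi=-\omega^2(h\circ\psi)'' .
\end{equation}

\begin{lem}\label{lem:modes}
There are real functions $e_n\in C_c^4(\R)$, $n\ge1$, supported in any prescribed bounded neighbourhood of $J$, such that $e_n(\psi(\theta))=\cos n\theta$ and $\|e_n\|_{C^4}\le Cn^8$. In particular, $\L e_n=(n\omega)^2e_n$ on $J$.
\end{lem}

\begin{proof}
The relation $e_n\circ\psi=\cos(n\,\cdot)$ defines $e_n$ on $J$. If $G$ is smooth, even and $2\pi$-periodic, then $G'$ vanishes on $\pi\Z$. Hence $RG=G'/\psi'$ is again smooth, even and $2\pi$-periodic, and $\|RG\|_{C^p}\le C_p\|G\|_{C^{p+2}}$ by Taylor's formula. In the interior of $J$, the chain rule gives $e_n^{(p)}\circ\psi=R^p\cos(n\,\cdot)$. Thus $e_n$ is $C^4$ up to the endpoints of $J$, with norm at most $Cn^8$. Continue $e_n$ beyond each endpoint by its Taylor polynomial of degree four, and multiply by a fixed cutoff equal to $1$ near $J$. The last claim follows from \eqref{L}.
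\end{proof}

\subsection{Semiclassical tools}\label{sec:tools}

Let $(\phi_j)_{j\ge1}$ be an orthonormal basis of real eigenfunctions of $H$, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$. The $\phi_j$ are smooth.

We use Weyl's law in its simplest form, which follows from Dirichlet--Neumann bracketing \cite[Section XIII.15]{RS}: if $U$ is continuous and tends to $+\infty$ at $\pm\infty$, then for every $E\in\R$,
\begin{equation}\label{weyl}
\lim_{\hbar\to0}\hbar\,\#\{\text{eigenvalues of $-\hbar^2\Delta+U$ in $(-\infty,E]$}\}=\frac1\pi\int(E-U)_+^{1/2}\,\dd x .
\end{equation}
In particular $N\le C/\hbar$. The weighted form of \eqref{weyl} is also well known; we recall how it follows by varying the potential, as in \cite{LS}.

\begin{lem}\label{lem:weyl}
For $h\in C_c(\R,\R)$, one has $\hbar\tr(h\Pi)\to\frac1\pi\int h\,(\mu-V)_+^{1/2}\,\dd x$ as $\hbar\to0$.
\end{lem}

\begin{proof}
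Integrating \eqref{weyl} over $E\le\mu$ shows that, for each $t\in\R$,
\[
F_\hbar(t):=\hbar\tr(\mu-H-th)_+\ \longrightarrow\ F(t):=\frac{2}{3\pi}\int(\mu-V-th)_+^{3/2}\,\dd x .
\]
By the variational principle, $F_\hbar(t)\ge\hbar\tr\big((\mu-H-th)\Pi\big)=F_\hbar(0)-t\hbar\tr(h\Pi)$. Let $\hbar\to0$, and then let $t\to0$ from each side. This gives $\hbar\tr(h\Pi)\to-F'(0)$, which is the claim.
\end{proof}

Let $Q=\mathrm I-\Pi$. For a differential operator $A$, let $A_{kj}=\int\phi_k\,A\phi_j$, and define the \emph{particle-hole seminorm} of $A$ as the Hilbert--Schmidt norm of $QA\Pi$:
\[
\ph{A}^2=\sum_{j\le N<k}|A_{kj}|^2\ \le\ \sum_{j\le N}\|A\phi_j\|^2 .
\]
It vanishes on constants. For a bounded complex function $h$, since $\Pi(x,x)=\int\Pi(x,y)^2\dd y$,
\begin{equation}\label{kernel}
\ph{h}^2=\tr(|h|^2\Pi)-\tr(\bar h\Pi h\Pi)=\frac12\iint|h(x)-h(y)|^2\,\Pi(x,y)^2\,\dd x\,\dd y .
\end{equation}
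Let $\D(A)=\hbar^{-1}[H,A]$. For $h\in C_c^2(\R)$,
\begin{equation}\label{D}
\D(h)=-\hbar(2h'\partial+h''),\qquad \D(h)_{kj}=\nu_{kj}h_{kj},\qquad \nu_{kj}:=\frac{\lambda_k-\lambda_j}{\hbar}.
\end{equation}
For $j\le N$, we have $\|\hbar\phi_j'\|^2\le\mu-\min V$. Together with $N\le C/\hbar$, this gives the crude bounds
\begin{equation}\label{crude}
\ph{h}\le C\hbar^{-1/2}\|h\|_\infty,\qquad \ph{\D(h)}\le C\hbar^{-1/2}\|h\|_{C^2}.
\end{equation}

Finally, the values of a function outside the droplet are negligible.

\begin{lem}\label{lem:outside}
If $r\in C^2(\R)$ vanishes on the droplet, then $\ph{r}\le C\hbar^{1/2}\|r\|_{C^2}$.
\end{lem}

\begin{proof}
For $u$ real, bounded and Lipschitz, testing $H\phi_j=\lambda_j\phi_j$ against $u^2\phi_j$ gives Agmon's identity
\begin{equation}\label{agmon}
\hbar^2\|(u\phi_j)'\|^2+\int(V-\lambda_j)u^2\phi_j^2=\hbar^2\|u'\phi_j\|^2 .
\end{equation}
Take $u=d$, where $d(x)=\min\big(1,\dist(x,\{V\le\mu\})\big)$. Since $V'\ne0$ at the edges, $V-\mu\ge cd$ outside the droplet. Hence $c\int d^3\phi_j^2\le\hbar^2$ for $j\le N$. By Taylor's formula $|r|\le\|r\|_{C^2}\,d^2$, so $\|r\phi_j\|^2\le C\hbar^2\|r\|_{C^2}^2$. Now sum over $j\le N$.
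\end{proof}

\subsection{The commutator equation}\label{sec:comm}

The next lemma is the only link between the quantum and classical dynamics that we need.

\begin{lem}\label{lem:double}
For $h\in C_c^4(\R)$, one has $\ph{\D^2(h)-\L h}\le C\hbar^{1/2}\|h\|_{C^4}$.
\end{lem}

\begin{proof}
By \eqref{D}, $\D^2(h)=\hbar^2[\partial^2,2h'\partial+h'']+2V'h'$, and
\[
[\partial^2,2h'\partial+h'']=4h''\partial^2+4h'''\partial+h''''=2(h''\partial^2+\partial^2h'')-h''''.
\]
Substituting $\hbar^2\partial^2=(V-\mu)-(H-\mu)$, we obtain the exact identity
\[
\D^2(h)-\L h=-2\big(h''(H-\mu)+(H-\mu)h''\big)-\hbar^2h'''' .
\]
The bracket has entries $(\lambda_j+\lambda_k-2\mu)(h'')_{kj}$. If $j\le N<k$, then $\lambda_j\le\mu<\lambda_k$, and so
\[
|\lambda_j+\lambda_k-2\mu|\le\lambda_k-\lambda_j=\hbar\nu_{kj}.
\]
Therefore $\ph{\D^2(h)-\L h}\le2\hbar\ph{\D(h'')}+\hbar^2\ph{h''''}$, and \eqref{crude} concludes the proof.
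\end{proof}

\begin{prop}\label{prop:comm}
For every $f\in C_c^\infty(\R,\R)$, there is $g\in C_c^4(\R,\R)$, independent of $\hbar$, such that
\[
\ph{f-\D(g)}=\O(\hbar^{1/2})\qquad\text{and}\qquad\frac1\pi\int f'g'\,(\mu-V)_+^{1/2}\,\dd x=\Sigma_J^2(f).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:modes}, the function $\L e_n-(n\omega)^2e_n$ vanishes on the droplet, and its $C^2$ norm is at most $Cn^{10}$. Lemmas~\ref{lem:outside} and~\ref{lem:double} then give
\[
\ph{\D^2(e_n)-(n\omega)^2e_n}\le Cn^{10}\hbar^{1/2}.
\]
The operator on the left has entries $(\nu_{kj}+n\omega)(\nu_{kj}-n\omega)(e_n)_{kj}$. For $j\le N<k$ we have $\nu_{kj}>0$, so the first factor is at least $n\omega$. Dividing by it,
\begin{equation}\label{sqrt}
\ph{\D(e_n)-n\omega\,e_n}\le Cn^{9}\hbar^{1/2}.
\end{equation}

The function $f\circ\psi$ is smooth and even, so $f(\psi(\theta))=a_0+\sum_{n\ge1}a_n\cos n\theta$, where the $a_n$ are real and decay faster than any power of $n$. Define
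\[
f_J=\sum_{n\ge1}a_ne_n,\qquad g=\sum_{n\ge1}\frac{a_n}{n\omega}\,e_n .
\]
Both series converge in $C^4$, so by \eqref{crude} we may sum the bounds \eqref{sqrt}. This gives $\ph{f_J-\D(g)}=\O(\hbar^{1/2})$. Moreover, $f-f_J-a_0$ vanishes on the droplet, so $\ph{f-f_J}=\O(\hbar^{1/2})$ by Lemma~\ref{lem:outside}. The first claim follows.

For the second, substitute $x=\psi(\theta)$ and use \eqref{psi}:
\[
\frac1\pi\int_Jf'g'\sqrt{\mu-V}\,\dd x=\frac{\omega}{2\pi}\int_0^\pi(f\circ\psi)'(g\circ\psi)'\,\dd\theta=\frac14\sum_{n\ge1}na_n^2=\Sigma_J^2(f).\qedhere
\]
\end{proof}

\subsection{Loop equation and end of the proof}\label{sec:loop}

The next proposition makes no assumption on the shape of the droplet. It also holds, with the same proof, along any sequence of values of $\hbar$.

\begin{prop}\label{prop:loop}
Let $f,g\in C_c^2(\R,\R)$ satisfy $\ph{f-\D(g)}=\O(\hbar^{1/2})$, and set $\sigma_\hbar=\hbar\tr(f'g'\Pi)$. Then $\var\X(f)=\sigma_\hbar+\O(\hbar^{1/2})$ and, uniformly for $\eta$ in compact subsets of $S_f$,
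\[
\log\det\big(\mathrm I+(e^{\eta f}-1)\Pi\big)=\eta\tr(f\Pi)+\frac{\eta^2}{2}\sigma_\hbar+\O(\hbar^{1/2}).
\]
\end{prop}

\begin{proof}
Let $\eta$ range over a compact convex neighbourhood of $0$ in $S_f$. The determinant equals $\det M$, where $M=\Pi e^{\eta f}\Pi$ is viewed as an $N\times N$ symmetric matrix in the basis $\phi_1,\dots,\phi_N$. Since $\operatorname{Re}e^{\eta f}\ge c$, the matrix $M$ is invertible and $M^{-1}$ has operator norm at most $1/c$. Put
\[
\Lambda(\eta)=\log\det M,\qquad\langle A\rangle_\eta=\tr\big(M^{-1}\,\Pi e^{\eta f}A\Pi\big).
\]
Jacobi's formula reads $\Lambda'(\eta)=\langle f\rangle_\eta$. We use two properties of $\langle\cdot\rangle_\eta$.

First, inserting $\mathrm I=\Pi+Q$ in front of $A$ gives
\begin{equation}\label{split}
\langle A\rangle_\eta=\tr(\Pi A\Pi)+\tr\big(M^{-1}\,\Pi e^{\eta f}Q\cdot QA\Pi\big).
\end{equation}
Let $v=\ph{f}$. Taking $A=f$ in \eqref{split} shows that $\var\X(f)=\Lambda''(0)=\tr(\Pi fQf\Pi)=v^2$. The Hilbert--Schmidt norm of $\Pi e^{\eta f}Q$ is $\ph{e^{\eta f}}$, which is at most $C|\eta|v$ by \eqref{kernel}. So, by the Cauchy--Schwarz inequality,
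\begin{equation}\label{tilt}
\big|\langle A\rangle_\eta-\tr(\Pi A\Pi)\big|\le C|\eta|\,v\,\ph{A}.
\end{equation}

Second, by \eqref{D} and an integration by parts,
\[
\big(e^{\eta f}\D(g)\big)_{kj}+\big(e^{\eta f}\D(g)\big)_{jk}=-2\hbar\int e^{\eta f}(g'\phi_j\phi_k)'=2\eta\hbar\,\big(e^{\eta f}f'g'\big)_{kj}.
\]
Since $M^{-1}$ is symmetric, this yields the \emph{loop equation}
\begin{equation}\label{loop}
\langle\D(g)\rangle_\eta=\eta\hbar\,\langle f'g'\rangle_\eta .
\end{equation}

By \eqref{loop}, $\Lambda'(\eta)=\langle A\rangle_\eta$ with $A=f-\D(g)+\eta\hbar f'g'$. The diagonal entries of $\D(g)$ vanish, so $\tr(\Pi A\Pi)=\tr(f\Pi)+\eta\sigma_\hbar$. By assumption and \eqref{crude}, $\ph{A}=\O(\hbar^{1/2})$. Hence \eqref{tilt} becomes
\begin{equation}\label{ode}
\big|\Lambda'(\eta)-\tr(f\Pi)-\eta\sigma_\hbar\big|\le C|\eta|\,v\,\hbar^{1/2}.
\end{equation}
Dividing by $|\eta|$ and letting $\eta\to0$ at fixed $\hbar$, we get $|v^2-\sigma_\hbar|\le Cv\hbar^{1/2}$. As $|\sigma_\hbar|\le\hbar N\|f'g'\|_\infty\le C$, this forces $v\le C$, and the claim on the variance follows. It remains to integrate \eqref{ode} along the segment from $0$ to $\eta$.
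\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Apply Proposition~\ref{prop:loop} with the function $g$ of Proposition~\ref{prop:comm}. By Lemma~\ref{lem:weyl}, $\sigma_\hbar\to\Sigma_J^2(f)$, which proves \eqref{main}. By \eqref{Laplace}, the Laplace transform of $\X(f)-\E\,\X(f)$ thus converges to $\exp(\eta^2\Sigma_J^2(f)/2)$, uniformly in a complex neighbourhood of $0$. This implies convergence in distribution and convergence of all moments.
\end{proof}

\section{Multi-cut case -- Proof of Theorem~\ref{thm:multi}}\label{sec:multi}

The only new term comes from the number of particles in each well. It is negligible when $\mu$ is not too close to the spectrum.

\begin{prop}\label{prop:gap}
Suppose that $V'\ne0$ on $\{V=\mu\}$, so that the droplet is a finite union of regular wells $J$. Suppose also that $\dist(\mu,\operatorname{Sp}H)\ge\hbar^K$, for some fixed $K$, along a sequence $\hbar\to0$. Then \eqref{main} holds along this sequence, with $\sum_J\Sigma_J^2(f)$ in place of $\Sigma_J^2(f)$.
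\end{prop}

\begin{proof}
We may assume that the droplet is not empty, since otherwise $\Pi=0$. Section~\ref{sec:tools} and Lemma~\ref{lem:double} apply without change. For each well $J$, choose the functions of Lemma~\ref{lem:modes} to vanish on the other wells. The proof of Proposition~\ref{prop:comm} then provides $f_J,g_J\in C_c^4$ which vanish on the other wells and satisfy
\[
\ph{f_J-\D(g_J)}=\O(\hbar^{1/2}),\qquad\frac1\pi\int f'g_J'\,(\mu-V)_+^{1/2}\,\dd x=\Sigma_J^2(f),
\]
with $f-f_J$ equal on $J$ to a constant $a_J$. Let $g=\sum_Jg_J$, and let $b\in C_c^\infty(\R,\R)$ be equal to $a_J$ near each $J$. The function $f-b-\sum_Jf_J$ vanishes on the droplet, so by Lemma~\ref{lem:outside},
\begin{equation}\label{zero}
\ph{f-\D(g)}\le\ph{b}+\O(\hbar^{1/2}).
\end{equation}
In view of Proposition~\ref{prop:loop} and Lemma~\ref{lem:weyl}, it suffices to show that $\ph{b}=\O(\hbar^\infty)$.

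Let $j\le N$. For $s\ge1$, the identity \eqref{agmon} with $u=d^s$ gives $c\int d^{2s+1}\phi_j^2\le s^2\hbar^2\int d^{2s-2}\phi_j^2$. By induction, $\int d^{3q}\phi_j^2\le C_q\hbar^{2q}$ for every integer $q\geq0$. Since $d$ is bounded below on the support of $b''$, we get $\|b''\phi_j\|=\O(\hbar^\infty)$, uniformly in $j\le N$. Next, \eqref{agmon} with $u=b'$ gives $\|(b'\phi_j)'\|\le\|b''\phi_j\|$, so that
\[
\|\D(b)\phi_j\|=\hbar\,\|2(b'\phi_j)'-b''\phi_j\|\le3\hbar\,\|b''\phi_j\|=\O(\hbar^\infty).
\]
By assumption, $\nu_{kj}\ge\hbar^{K-1}$ for $j\le N<k$. Hence $\ph{b}\le\hbar^{1-K}\ph{\D(b)}=\O(\hbar^\infty)$.
\end{proof}

\begin{rem}
The constant $a_J$ is the time average of $f$ along the orbit in $J$. If these averages coincide, one can take $b$ constant in \eqref{zero}, and no assumption on the spectrum is needed. This applies, for instance, to even test functions in a symmetric double well, whatever the parity of $N$.
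\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
We check that, for almost every $w$, the potential $W$ satisfies both hypotheses of Proposition~\ref{prop:gap}. Let $\chi=\sum_j\chi_j$. Choose $\delta>0$ such that $\chi\ge1/2$ on $\{V\le\mu+3\delta\}$, and take $\epsilon\le\delta/\|\chi\|_\infty$, so that $|W-V|\le\delta$.

If $W(x)=\mu$, then $\chi_j(x)>0$ for exactly one $j$, and $W-\mu=\chi_j\cdot\big(w_j-(\mu-V)/\chi_j\big)$ near $x$. If also $W'(x)=0$, then $w_j$ is a critical value of $(\mu-V)/\chi_j$ on $\{\chi_j>0\}$. By Sard's theorem, this happens only for a null set of $w$.

For the second hypothesis, we use a Wegner-type estimate \cite{Weg}. Let $(\lambda_k(w),\phi_k)$ be the eigenpairs of $-\hbar^2\Delta+W$. In dimension one the eigenvalues are simple, so first-order perturbation theory gives
\[
\sum_{j=1}^\ell\partial_{w_j}\lambda_k(w)=\int\chi\phi_k^2\ \ge0 .
\]
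By the choice of $\delta$, we have $\chi\ge c\,(\mu+2\delta-W)$ on $\R$, with $c>0$ independent of $w$. Since $\int W\phi_k^2\le\lambda_k(w)$, the derivative above is at least $c\delta$ whenever $\lambda_k(w)\le\mu+\delta$.

Fix $K>1+1/\alpha$, and let $\hbar^K\le\delta$. The set $\{w:|\lambda_k(w)-\mu|<\hbar^K\}$ then meets each line parallel to $(1,\dots,1)$ in an interval of length $\O(\hbar^K)$, so its measure is $\O(\hbar^K)$. It is empty unless $\lambda_k(0)\le\mu+2\delta$, which by \eqref{weyl} leaves $\O(\hbar^{-1})$ values of $k$. Thus the spectrum comes within $\hbar^K$ of $\mu$ only for a set of $w$ of measure $\O(\hbar^{K-1})$. Since $\sum_m\hbar_m^{K-1}<\infty$, the Borel--Cantelli lemma shows that, for almost every $w$,
\[
\dist\big(\mu,\operatorname{Sp}(-\hbar_m^2\Delta+W)\big)\ge\hbar_m^K\qquad\text{for all large $m$.}
\]
The exceptional sets do not depend on $f$, so Proposition~\ref{prop:gap} completes the proof.
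\end{proof}

\end{document}
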